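\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[KPP Reactions with Nonlinear Fractional Diffusion]
{Exact Front Asymptotics for KPP Reactions with Nonlinear Fractional Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $u_t+(-\Delta)^s u^m=f(u)$ on $\R^d$ with KPP reactions and compactly supported initial data. For all $m>0$ and $s\in(0,1)$, and also for $m<1=s$, we find the limiting profile of every spreading solution and the position of its front up to a factor $1+o(1)$. This closes the gap between the exponential rates left open by Stan and V\'azquez for $m>1$. It also settles the very fast diffusion range and both critical exponents.
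\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The subject of this paper is the long-time behavior of solutions to
\begin{equation}\label{1.1}
u_t+(-\Delta)^s u^m=f(u)
\end{equation}
on $(0,\infty)\times\R^d$, where $m>0$ and $s\in(0,1]$. When $s<1$, we have
\[
(-\Delta)^sW(x)=c_{s,d}\,{\rm p.v.}\int_{\R^d}\frac{W(x)-W(y)}{|x-y|^{d+2s}}\,dy,
\]
with $c_{s,d}>0$ such that the Fourier symbol is $|\xi|^{2s}$. Equation \eqref{1.1} then describes a population that disperses by long jumps at a density-dependent rate. At small densities this rate is low if $m>1$ and high if $m<1$. We take localized initial data $u_0=u(0,\cdot)$, that is,
\begin{equation}\label{1.2}
0\le u_0\le\chi_{B_{R_0}}\qquad\text{and}\qquad \|u_0\|_1>0
\end{equation}
for some $R_0>0$ (balls are centered at the origin unless a center is given). The reactions will be of the following type.

\begin{definition}\label{D.1.1}
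A Lipschitz function $f:[0,1]\to\R$ with $f(0)=f(1)=0$ is a {\it KPP reaction} if $f>0$ on $(0,1)$ and there are $C_f,\delta>0$ such that
\[
u-C_fu^{1+\delta}\le f(u)\le u\qquad\text{for all }u\in[0,1].
\]
\end{definition}

The normalization $f'(0)=1$ can always be achieved by scaling $t$ and $x$. We want to know how far the state $u\equiv1$ has advanced by time $t$, which is measured for $\lambda\in(0,1)$ by
\[
\underline x_\lambda(t):=\operatorname{ess\,inf}\{|x|\,:\,u(t,x)\le\lambda\}
\qquad\text{and}\qquad
\overline x_\lambda(t):=\operatorname{ess\,sup}\{|x|\,:\,u(t,x)\ge\lambda\}.
\]

If $s=1$ and $m\ge1$, then traveling fronts exist and propagation is ballistic \cite{AW,dPV}, and we will not discuss this case further. For $s<1=m$, Cabr\'e and Roquejoffre \cite{CR} discovered that level sets move exponentially, with rate $\frac1{d+2s}$. They were later located up to bounded factors \cite{CCR,CY}, and Roquejoffre and Tarfulea \cite{RT} showed that they become spherical. Recent work on linear fractional diffusion includes lattice and free boundary models \cite{Hu,CDN}. For ignition and degenerate monostable reactions with $m=1$ the acceleration is only algebraic, and the optimal powers of $t$ were found by Zhang and Zlato\v s \cite{ZZ} (see also \cite{BCL}).

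The study of \eqref{1.1} with $s<1$ and $m\neq1$ is due to Stan and V\'azquez \cite{SV}. It involves the exponents
\[
m_c:=\frac{(d-2s)_+}{d}\qquad\text{and}\qquad m_1:=\frac d{d+2s}.
\]
The equation with $f\equiv0$ has self-similar source-type (Barenblatt) solutions when $m>m_c$, and the decay of their tails changes at $m_1$ \cite{V14}. Using these solutions, Stan and V\'azquez proved for concave $f$ that the exponential rate of propagation is $\frac{1-m}{2s}$ when $m\in(m_c,m_1)$, and $\frac1{d+2s}$ when $m\in(m_1,1]$. In the whole porous medium range $m>1$ they could only place it in the interval
\begin{equation}\label{1.3}
\left[\frac1{d+2s},\ \frac1{d+2s}\left(1+\frac{2s(m-1)}{d(m-1)+2s}\right)\right],
\end{equation}
and they left its value as an open problem. The very fast diffusion range $m\le m_c$, where there are no Barenblatt solutions, was outside the reach of their method. The situation is similar for $s=1>m$. That equation was analyzed formally by King and McCabe \cite{KM}, while the rigorous sharp rates of Audrito and V\'azquez \cite{AV} concern $m>m_c$. We know of no later work that closes the gap \eqref{1.3} or establishes the rate for $m<m_c$.

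We do both here, and we obtain much more than the exponential rates. From now on, if $s=1$, we assume that $m<1$ and redefine $m_1:=1$. Let
\begin{equation}\label{1.4}
(k,p):=\begin{cases}
(d+2s,\,0)&\text{if }m>m_1,\\
(d+2s,\,\frac{d+2s}{2s})&\text{if }m=m_1,\\
(\frac{2s}{1-m},\,0)&\text{if }m\in(m_c,m_1),\\
(d,\,-\frac d{2s})&\text{if }m=m_c,\\
(\frac{d-2s}m,\,0)&\text{if }m<m_c.
\end{cases}
\end{equation}
Let $N:[0,\infty]\to[0,1]$ be the increasing solution of $yN'(y)=f(N(y))$ with $\lim_{y\to0}N(y)/y=1$. For instance, $N(y)=\frac y{1+y}$ when $f(u)=u(1-u)$. We will show that for an appropriate $A\in(0,\infty)$,
\begin{equation}\label{1.5}
\lim_{t\to\infty}\left\|u(t,\cdot)-N\!\left(\frac{X(t)^k}{|\cdot|^k}\right)\right\|_\infty=0,
\qquad\text{where}\quad X(t):=\left(Ak^{-p}\,t^pe^t\right)^{1/k}.
\end{equation}
This implies for each $\lambda\in(0,1)$ that
\[
\lim_{t\to\infty}\frac{\underline x_\lambda(t)}{X(t)}=\lim_{t\to\infty}\frac{\overline x_\lambda(t)}{X(t)}=N^{-1}(\lambda)^{-1/k}.
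\]
To give the values of $A$, recall that $(-\Delta)^s|x|^{-\gamma}=\mu(\gamma)|x|^{-\gamma-2s}$ for $x\ne0$ and $\gamma\in(0,d)$, with
\begin{equation}\label{1.6}
\mu(\gamma):=4^s\,\frac{\Gamma(\frac{\gamma+2s}2)\,\Gamma(\frac{d-\gamma}2)}{\Gamma(\frac\gamma2)\,\Gamma(\frac{d-\gamma-2s}2)}.
\end{equation}
If $s=1$, this holds for all $\gamma>0$ with $\mu(\gamma)=\gamma(d-2-\gamma)$. In either case $\mu(\gamma)<0$ for $\gamma>d-2s$, and $\mu'(d-2s)<0=\mu(d-2s)$ when $d>2s$.

Our first main result covers the range considered in \cite{SV}. Its part (i) shows that the true rate for $m>1$ is the left endpoint of \eqref{1.3}.

\begin{theorem}\label{T.1.2}
Let $f$ be a KPP reaction, let $m>m_c$, and let $u$ solve \eqref{1.1} with \eqref{1.2}. Then \eqref{1.5} holds with the following $A\in(0,\infty)$.
\begin{itemize}
\item[(i)] If $m>m_1$, then $X(t)$ is a multiple of $e^{\frac t{d+2s}}$, and
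\[
A=c_{s,d}\int_0^\infty\!\int_{\R^d}e^{-t}u(t,x)^m\,dx\,dt.
\]
\item[(ii)] If $m=m_1$, then $X(t)$ is a multiple of $t^{\frac1{2s}}e^{\frac t{d+2s}}$, and $A=\big((1-m)c_{s,d}|\mathbb S^{d-1}|\big)^{\frac1{1-m}}$.
\item[(iii)] If $m\in(m_c,m_1)$, then $X(t)$ is a multiple of $e^{\frac{1-m}{2s}t}$, and $A=\big|\mu(\frac{2sm}{1-m})\big|^{\frac1{1-m}}$.
\end{itemize}
\end{theorem}

The second main result concerns very fast diffusion. When $m<m_c$, small solutions vanish in finite time (see the remark after Theorem \ref{T.5.2}), so an extra hypothesis is needed.

\begin{theorem}\label{T.1.3}
Let $f$ be a KPP reaction, let $d>2s$, and let $u$ solve \eqref{1.1} with \eqref{1.2}.
\begin{itemize}
\item[(i)] If $m=m_c$, then \eqref{1.5} holds with $A=\big(\frac m{1-m}|\mu'(d-2s)|\big)^{\frac1{1-m}}$, so $X(t)$ is a multiple of $t^{-\frac1{2s}}e^{\frac td}$.
\item[(ii)] If $m<m_c$, then for each $\theta\in(0,1)$ there is $R_\theta$ (depending also on $d,s,m,f$) with the following property. If $u(t_0,\cdot)\ge\theta\chi_{B_{R_\theta}}$ for some $t_0\ge0$, then \eqref{1.5} holds with some $A\in(0,\infty)$, so $X(t)$ is a multiple of $e^{\frac m{d-2s}t}$.
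\end{itemize}
\end{theorem}

{\it Remarks.} 1. The hypothesis in Theorem \ref{T.1.3}(ii) holds whenever $u(t,\cdot)\to1$ locally uniformly. So the two theorems describe all spreading solutions. We have no formula for $A$ when $m<m_c$, only its characterization as the monotone limit \eqref{6.1}.
\smallskip

2. For $m\in[m_c,m_1]$, the function $X$ does not depend on $u_0$ at all. When $d>2s$, the rate $\frac1k$ is largest at $m=m_c$, and it tends to $0$ as $m\to0$.
\smallskip

3. If we only assume $u_0(x)=O(|x|^{-k}\log^p|x|)$ instead of compact support, then $\underline x_\lambda(t)$ and $\overline x_\lambda(t)$ are still comparable to $(t^pe^t)^{1/k}$. Indeed, our proofs of \eqref{3.1} below apply with larger initial amplitudes, and the lower bound follows by truncating the data.
\smallskip

4. A concave $C^1$ reaction with $f'(0)=1$, as in \cite{SV}, need not satisfy the lower bound in Definition \ref{D.1.1}. But it lies between $\min\{f(u),(1-\eps)u\}$ and $\min\{u,\|f'\|_\infty(1-u)\}$, which are multiples of KPP reactions. By comparison, the exponential rate is then still $\frac1k$.
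\medskip

The right endpoint of \eqref{1.3} comes from replacing $f(u)$ by $u$. This ignores the saturation at $u=1$, and for $m>1$ it greatly overestimates the number of long jumps out of the invaded region. We instead adapt the approach of Zhang and Zlato\v s \cite{ZZ}, who built barriers from layers that stretch in time at different rates, and estimated the non-local contribution of the upper layers to the lower ones. For $m>m_1$, a flat top and an algebraic tail are enough, as in \cite[Section 5]{ZZ}. For $m\in(m_c,m_1]$, the upper layer has a negligible effect and only the tail has to be adjusted.

Several scales are needed when $m\le m_c$. Diffusion then dominates reaction outside a ball that grows much faster than $B_{X(t)}$, and the future position of the front is decided near the boundary of that ball. Its radius is of order $e^{(1-m)t/(k-d)}$ for $m<m_c$, and doubly exponential in $t$ for $m=m_c$. Our subsolutions have a flat top, a middle layer where diffusion is negligible, and a bottom layer where it has a favorable sign. The two junctions between these move at different exponential rates. To identify $A$ when $m<m_c$, we use a family of supersolutions, one for each spatial scale, which carry a deficit from the middle layer out to infinity. Their main component is a stretching compactly supported bump whose fractional Laplacian is negative at its low values. This device also comes from \cite{ZZ} (Sections 2 and 4 there).

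We use two other known ideas. One is Aleksandrov reflection, applied to reaction-diffusion equations by Jones \cite{Jones} and to \eqref{1.1} with $f\equiv0$ by V\'azquez \cite{V14}. The other is that a heavy tail is converted into a front by the ODE $u_t=f(u)$, as in the work of Hamel and Roques \cite{HR}. Also, the constant in Theorem \ref{T.1.2}(iii) is that of the very singular solution from \cite{V14}, and for $s=1$ the logarithmic tail behind Theorem \ref{T.1.3}(i) is the one known for $f\equiv0$ from \cite{GPV}.

\medskip
{\bf Organization of the Paper.} Section \ref{S2} contains the comparison principles and other preliminaries. In Section \ref{S3} we reduce \eqref{1.5} to estimates on the tails of solutions. Theorem \ref{T.1.2} is proved in Section \ref{S4}, and Theorem \ref{T.1.3} in Sections \ref{S5} and \ref{S6}.

\section{Mild Solutions and Comparison Principles}\label{S2}

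We write $L:=(-\Delta)^s$ and $n:=d+2s$, put $c_{1,d}:=0$, and extend $f$ by $0$ to $(1,\infty)$. Inequalities for $u(t,\cdot)$ hold almost everywhere, and all suprema and infima are essential. Let
\[
\rho=\rho(x):=(e^2+|x|^2)^{1/2}\qquad\text{and}\qquad \ell=\ell(x):=\log\rho(x)\ge1.
\]
If $F\in L^1(\rho^{-n}dx)$ is $C^2$ on $B_r(x)$, then Taylor's formula gives
\begin{equation}\label{2.1}
\left|LF(x)+c_{s,d}\int_{|y-x|>r}\frac{F(y)}{|x-y|^n}\,dy\right|\le Cr^{-2s}\Big(|F(x)|+r^2\sup_{B_r(x)}|D^2F|\Big).
\end{equation}
For $\Lambda\ge1$, let $\calH_\Lambda$ be the set of smooth $h:[1,\infty)\to(0,\infty)$ with $\ell|h'(\ell)|+\ell^2|h''(\ell)|\le\Lambda h(\ell)$ for all $\ell\ge1$. The following lemma is proved in the appendix.

\begin{lemma}\label{L.2.1}
Let $W:=\rho^{-\gamma}h(\ell)$ with $h\in\calH_\Lambda$. The following hold on $\R^d$, with constants depending only on $d,s,\gamma,\Lambda$.
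\begin{itemize}
\item[(i)] If $\gamma\in(0,d)$ and $|F|+\rho^2|D^2F|\le W$, then $|LF|\le C\rho^{-2s}W$.
\item[(ii)] If $\gamma\in(0,d)$, or if $s=1$ and $\gamma>0$, then
\[
LW=\rho^{-\gamma-2s}\left[\mu(\gamma)h(\ell)-\mu'(\gamma)h'(\ell)+O(\ell^{-2}h(\ell))\right].
\]
\item[(iii)] If $s<1$, $\gamma=d$, and $h$ is non-decreasing, then
\[
LW=-c_{s,d}|\mathbb S^{d-1}|\,\rho^{-n}\left[\int_1^\ell h(\ell')\,d\ell'+O(h(\ell))\right].
\]
\end{itemize}
\end{lemma}

Two functions will be used repeatedly. When $d>2s$, let $\Xi(x):=(1+|x|^2)^{-(d-2s)/2}$. It is classical that $L\Xi$ is a positive multiple of $(1+|x|^2)^{-n/2}$ (see \cite{Lieb}). Next, fix a smooth radial $\zeta:\R^d\to[0,1]$ that equals $1$ on $B_{1/2}$, is positive exactly on $B_1$, and equals $e^{-1/(1-|x|^2)}$ in $B_1$ near $\partial B_1$. Then
\begin{equation}\label{2.2}
L\zeta\le0\quad\text{wherever $\zeta$ is sufficiently small.}
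\end{equation}
For $s=1$ this is a direct computation. For $s<1$ it holds because $L\zeta$ is continuous and is negative on $\{\zeta=0\}$. We write $\zeta_R:=\zeta(\frac\cdot R)$. Lemma \ref{L.2.1}(i) applied to $R^{d-2s}\Xi(R\,\cdot)(1-\zeta)$ shows that for $d>2s$ and $q>1$,
\begin{equation}\label{2.3}
\|L(\Xi\,(1-\zeta_R))\|_q\le C_qR^{\frac dq-d}.
\end{equation}

Solutions to \eqref{1.1} are understood in the mild sense, as in \cite{SV}. We use the following known facts. For any $\tau>0$ and any integrable $0\le g\le1$, the equation $w+\tau Lw^m=g$ has an integrable distributional solution $0\le w\le1$ (see \cite{dPQRV} for $s<1$ and \cite{BBC} for $s=1$). The solutions of the scheme
\begin{equation}\label{2.4}
u_j+\tau Lu_j^m=u_{j-1}+\tau f(u_{j-1})
\end{equation}
converge in $L^1$ as $\tau\to0$, locally uniformly in $t=j\tau$, by the Crandall--Liggett theory \cite{CL}. The limit $u\in C([0,\infty);L^1(\R^d))$ is the {\it mild solution}. It takes values in $[0,1]$, has the semigroup property, and solves \eqref{1.1} in distributions. Finally, if $f\equiv0$, $m\in[m_c,1)$, and \eqref{1.2} holds, then $u$ is continuous and positive on $(0,\infty)\times\R^d$ (see \cite{dPQRV} for $s<1$ and \cite{V06} for $s=1$).

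We need to compare $u$ with functions that are sub- or supersolutions only on a part of the domain, and whose $m$-th powers need not be integrable. So we provide the details.

\begin{lemma}\label{L.2.2}
Let $0\le w,\tilde w\in L^1\cap L^\infty(\R^d)$ and $\tau>0$. Assume that $g:=w+\tau Lw^m$ and $\tilde g:=\tilde w+\tau L\tilde w^m$ are bounded.
\begin{itemize}
\item[(i)] We have $\int(w-\tilde w)_+\le\int_{\{w>\tilde w\}}(g-\tilde g)_+$.
\item[(ii)] Let $\Pi$ be a half-space and $x^*$ the reflection of $x$ across $\partial\Pi$. If $g(x)\le g(x^*)$ on $\Pi$, then $w(x)\le w(x^*)$ on $\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
There are radial $\phi_j\in C_c^\infty(\R^d)$ with $0\le\phi_j\le1$, $\phi_j\to1$ pointwise, and $\|(L\phi_j)_-\|_{m+1}\to0$. If $d\le2s$, take $\phi_j:=\zeta_j$. If $d>2s$, take $\phi_j:=(\Xi\zeta_{R_j})(\frac\cdot j)$ with $R_j$ large, and use \eqref{2.3} and $L\Xi\ge0$.

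(i) The function $W:=w^m-\tilde w^m$ belongs to $L^{1+1/m}$, and Kato's inequality $LW_+\le\chi_{\{W>0\}}LW$ holds in distributions. (It follows from $L\Sigma(W)\le\Sigma'(W)LW$ for smooth $W$ and convex $\Sigma$, by mollifying $W$ and then letting $\Sigma'\uparrow\chi_{(0,\infty)}$.) Hence
\[
\int(w-\tilde w)_+\phi_j\le\int_{\{W>0\}}(g-\tilde g)_++\tau\|W\|_{1+1/m}\|(L\phi_j)_-\|_{m+1},
\]
and we let $j\to\infty$.

(ii) We can assume that $0\in\partial\Pi$. Take $\tilde w(x):=w(x^*)$, so $W$ is odd across $\partial\Pi$. It suffices to show that $L\hat W\le\chi_{\{W>0\}}LW$ holds after both $W_+|_\Pi=:\hat W$ and the right-hand side are extended evenly from $\Pi$, because then we can conclude as in (i). By the same approximation, we may take $W$ smooth and Lipschitz, and replace $W_+$ by $\Sigma(W)$, with $\Sigma$ smooth, convex, and vanishing on a neighborhood of $(-\infty,0]$. Then $\hat W$ vanishes near $\partial\Pi$, and the claim is clear for $s=1$. For $s<1$ and $x\in\Pi$ we have
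\[
\Sigma'(W(x))LW(x)-L\hat W(x)=c_{s,d}\int_\Pi\left(\frac{P(y)}{|x-y|^n}+\frac{P(y)+2\Sigma'(W(x))W(y)}{|x-y^*|^n}\right)dy,
\]
where $P(y):=\Sigma(W(y))-\Sigma(W(x))-\Sigma'(W(x))(W(y)-W(x))\ge0$. If $W(y)<0$, then $P(y)\ge-\Sigma'(W(x))W(y)$. Since $|x-y|\le|x-y^*|$, the integrand is non-negative.
\end{proof}

The map $v\mapsto v+\tau f(v)$ is non-decreasing for small $\tau$. So Lemma \ref{L.2.2}(i) and \eqref{2.4} show that $u$ depends monotonically on $u_0$ and $f$. Comparing with the case $f\equiv0$, we see that
\begin{equation}\label{2.5}
\text{if $m\in[m_c,1)$, then $\inf_Ku>0$ for each compact $K\subseteq(0,\infty)\times\R^d$.}
\end{equation}
If $|x|\ge|x'|+2R_0$, then the perpendicular bisector of the segment $[x,x']$ separates $x$ from $B_{R_0}$. Hence Lemma \ref{L.2.2}(ii), \eqref{2.4}, and \eqref{1.2} yield
\begin{equation}\label{2.6}
\sup_{|x|\ge r+2R_0}u(t,x)\le\inf_{|x|\le r}u(t,x)\qquad\text{for all }t\ge0\text{ and }r>0.
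\end{equation}

\begin{definition}\label{D.2.3}
A continuous $0\le\Psi\in C^1([t_0,t_1];L^1(\R^d))$ is {\it admissible} if $\Psi(t,\cdot)^m$ is bounded in $C^2(\R^d)$ uniformly in $t$, and $E[\Psi]:=\Psi_t+L\Psi^m-f(\Psi)$ is continuous.
\end{definition}

\begin{theorem}\label{T.2.4}
Let $u$ solve \eqref{1.1}, and let $\Psi$ be admissible on $[t_0,t_1]$.
\begin{itemize}
\item[(i)] If $u(t_0,\cdot)\le\Psi(t_0,\cdot)$, the set $\{E[\Psi]<0\}$ is bounded, and $u<\Psi$ on it, then $u\le\Psi$.
\item[(ii)] If $u(t_0,\cdot)\ge\Psi(t_0,\cdot)$, the set $\{E[\Psi]>0\}$ is bounded, and $u>\Psi$ on it, then $u\ge\Psi$.
\end{itemize}
\end{theorem}

\begin{proof}
We prove (i), as (ii) is symmetric. Start \eqref{2.4} from $u(t_0,\cdot)$, and let $\Psi_j$ and $E_j$ be $\Psi$ and $E[\Psi]$ at time $t_0+j\tau$. Then
\[
\Psi_j+\tau L\Psi_j^m=\Psi_{j-1}+\tau f(\Psi_{j-1})+\tau E_j+r_j,
\]
with $\|r_j\|_1=o(\tau)$ uniformly in $j$. By Lemma \ref{L.2.2}(i),
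\[
\|(u_j-\Psi_j)_+\|_1\le(1+C\tau)\|(u_{j-1}-\Psi_{j-1})_+\|_1+\tau\int_{\{u_j>\Psi_j\}}(E_j)_-+o(\tau).
\]
We iterate this and let $\tau\to0$ along a sequence for which the scheme converges almost everywhere. Since $E[\Psi]_-$ is continuous and compactly supported, Fatou's lemma gives
\[
\|(u(t,\cdot)-\Psi(t,\cdot))_+\|_1\le C\iint_{\{u\ge\Psi\}}E[\Psi]_-=0.\qedhere
\]
\end{proof}

All barriers below are admissible on compact time intervals, after these are split at the times when a definition changes. The first of them is a version of the stationary subsolutions from \cite[Section 2]{ZZ}.

\begin{lemma}\label{L.2.5}
For each $\theta\in(0,1)$ there is $r_\theta$ such that if $R\ge r_\theta$ and $u(t_0,\cdot)\ge\theta\chi_{B_R}$, then $u\ge\theta$ on $[t_0,\infty)\times B_{R/2}$.
\end{lemma}

\begin{proof}
We have $L\zeta\le C\zeta^{1/m}$ by \eqref{2.2}, and $f(v)\ge c_\theta v$ on $[0,\theta]$ for some $c_\theta>0$. So $E[\theta\zeta_R^{1/m}]\le(C\theta^mR^{-2s}-c_\theta\theta)\zeta_R^{1/m}\le0$ for large $R$, and Theorem \ref{T.2.4} applies.
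\end{proof}

\section{From Tails to Fronts}\label{S3}

In this section we show that \eqref{1.5} follows from information about small values of $u$. Let
\[
\Theta(r):=r^{-k}(\log r)^p\qquad\text{and}\qquad T_R:=-\log\Theta(R),
\]
with $k,p$ from \eqref{1.4}. Note that $\Theta(\rho)\in L^1(\R^d)$ in all five cases. We assume here that
\begin{equation}\label{3.1}
u(t,x)\le Ce^t\Theta(\rho(x))\qquad\text{on }[0,\infty)\times\R^d.
\end{equation}
For $A>0$, $0\le\phi\in C_c^\infty(\R^d\setminus\{0\})$, and large $R$, put
\[
I(t,R):=\frac{e^{-t}}{\Theta(R)}\int u(t,Rz)\phi(z)\,dz\qquad\text{and}\qquad I_*:=A\int|z|^{-k}\phi(z)\,dz.
\]
From \eqref{1.1}, \eqref{3.1}, and Definition \ref{D.1.1} we obtain
\begin{equation}\label{3.2}
\partial_tI(t,R)=-\frac{e^{-t}}{R^{2s}\Theta(R)}\int u(t,Rz)^mL\phi(z)\,dz+O\big(e^{\delta(t-T_R)}\big).
\end{equation}

\begin{lemma}\label{L.3.1}
Assume \eqref{3.1}, and that for each $\phi$ as above we have
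\begin{equation}\label{3.3}
\lim_{\tau\to-\infty}\limsup_{R\to\infty}|I(T_R+\tau,R)-I_*|=0.
\end{equation}
Then \eqref{1.5} holds.
\end{lemma}

\begin{proof}
The functions $U_R(\tau,z):=u(T_R+\tau,Rz)$ satisfy $\partial_\tau U_R+R^{-2s}LU_R^m=f(U_R)$, so they are equicontinuous in $\tau$ as distributions in $z$. By \eqref{2.6}, the non-increasing functions $\underline U_R(\tau,r):=\inf_{|z|\le r}U_R(\tau,z)$ of $r$ satisfy
\begin{equation}\label{3.4}
\underline U_R(\tau,|z|)\le U_R(\tau,z)\le\underline U_R(\tau,|z|-2R_0R^{-1}),
\end{equation}
with the right-hand side read as $1$ when $|z|\le2R_0R^{-1}$. By Helly's theorem and the equicontinuity, each sequence $R\to\infty$ has a subsequence along which $U_R(\tau,\cdot)\to U(\tau,\cdot)$ in $L^1_{\rm loc}$ for all $\tau\in\R$. The limit satisfies $\partial_\tau U=f(U)$ and $0\le U\le Ce^\tau|z|^{-k}$. Therefore $U(\tau,z)=N(a(z)e^\tau)$, where $a(z)=\lim_{\tau\to-\infty}e^{-\tau}U(\tau,z)$. Now \eqref{3.3} gives $a(z)=A|z|^{-k}$, so the whole family converges.

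The function $N(A|z|^{-k})$ is continuous, equals $1$ at the origin, and vanishes at infinity. Hence \eqref{3.4} shows that $U_R(0,\cdot)$ converges to it uniformly. For each large $t$ there is a large $R$ with $T_R=t$, and for it we have $AR^k=(1+o(1))X(t)^k$. This proves \eqref{1.5}.
\end{proof}

When $m\le m_1$, the strength of diffusion relative to reaction at time $t$ and radius $R$ is measured by
\[
D(t,R):=e^{-(1-m)t}\cdot\begin{cases}1&\text{if }m\in(m_c,m_1],\\ \log R&\text{if }m=m_c,\\ R^{k-d}&\text{if }m<m_c.\end{cases}
\]
For $\vartheta>0$, let $t_{R,\vartheta}$ be the time at which $D(t_{R,\vartheta},R)=\vartheta$.

\begin{lemma}\label{L.3.2}
Let $m\le m_1$. Assume \eqref{3.1}, and that for each $\phi$ as above we have
\begin{equation}\label{3.5}
\lim_{\vartheta\to0}\limsup_{R\to\infty}|I(t_{R,\vartheta},R)-I_*|=0.
\end{equation}
Then \eqref{1.5} holds.
\end{lemma}

\begin{proof}
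If $s<1$, then $|L\phi(z)|\le C(1+|z|)^{-n}$ and $km\le d$, with equality only for $m=m_1$. If $s=1$, then $L\phi$ is compactly supported away from $0$. So $\int\Theta(\rho(Rz))^m|L\phi(z)|\,dz$ is at most $C\Theta(R)^m$ when $m<m_1$, and at most $C\Theta(R)^m\log R$ when $m=m_1$. By \eqref{3.1} and \eqref{1.4}, the first term on the right of \eqref{3.2} is thus $O(D(t,R))$.

We also have $T_R-t_{R,\vartheta}\to\infty$ as $R\to\infty$ (for $m<m_c$ this holds because $k-d=k(1-m)-2s$). Integration of \eqref{3.2} now gives
\[
\limsup_{R\to\infty}|I(T_R+\tau,R)-I(t_{R,\vartheta},R)|\le C(\vartheta+e^{\delta\tau}),
\]
so \eqref{3.5} implies \eqref{3.3}.
\end{proof}

\section{Sub- and Supersolutions for \texorpdfstring{$m>m_c$}{m>mc}}\label{S4}

In this section we prove Theorem \ref{T.1.2}, as well as the upper bound needed for $m=m_c$. Fix a smooth concave $\psi:[0,\infty)\to[0,2]$ with $\psi(y)=y$ on $[0,1]$ and $\psi=2$ on $[3,\infty)$.

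\begin{proof}[Proof of Theorem \ref{T.1.2}(i)]
Let $y:=B(t)\rho^{-n}$ and $\Psi:=\psi(y)$. Since $nm>d$, we have
\begin{equation}\label{4.1}
\int\Psi^m\,dx\le C\int\min\{1,B^m|x|^{-nm}\}\,dx\le CB^{d/n}.
\end{equation}
At the points where $y\le1$, estimate \eqref{2.1} with $r=\frac\rho2$ and $y^m\le y^{d/n}$ give
\[
-L\Psi^m\le C\rho^{-n}\int\Psi^m\,dx+C\rho^{-2s}y^m\le C_0B^{d/n}\rho^{-n},
\]
with $C_0$ independent of $B$. So $E[\Psi]\ge0$ at these points if $B'=B+C_0B^{d/n}$. At all the other points we have $\Psi>1\ge u$. If $B(0)$ is large, Theorem \ref{T.2.4} therefore yields $u\le\Psi$. Since
\[
B(t)^{2s/n}=\big(B(0)^{2s/n}+C_0\big)e^{2st/n}-C_0,
\]
this proves \eqref{3.1}. It also follows from \eqref{4.1} that $\int u^m\,dx\le Ce^{dt/n}$, and so $A\in(0,\infty)$.

For large $R$ we have $I(0,R)=0$, so \eqref{3.2} gives
\[
I(T_R+\tau,R)=-\int_0^{T_R+\tau}\!\!\int e^{-t}u(t,x)^m\,(L\phi)(R^{-1}x)\,dx\,dt+O(e^{\delta\tau}).
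\]
Since $-L\phi(0)=c_{s,d}\int|z|^{-n}\phi(z)\,dz$, the first term converges to $I_*$ as $R\to\infty$ by dominated convergence. So Lemma \ref{L.3.1} applies.
\end{proof}

Now let $m\in[m_c,m_1]$, and let $\kappa:=A^{1-m}$, with $A$ from the relevant part of Theorem \ref{T.1.2} or \ref{T.1.3}. The next lemma lets us change the tail $\Theta(\rho)$ by an arbitrarily large factor on a fixed ball, without losing control outside this ball.

\begin{lemma}\label{L.4.1}
Let $m\in[m_c,m_1]$. For each $\eps>0$ there are $b\in(0,1)$ and $R_\eps\ge R_0$ such that for all $K\ge1$, the functions $H_\pm:=(1+K\ell^{-b})^{\pm1}$ and $V_\pm:=H_\pm\Theta(\rho)$ satisfy
\[
\left|LV_\pm^m+\kappa H_\pm^m\Theta(\rho)\right|\le\eps H_\pm^m\Theta(\rho)\qquad\text{for }|x|\ge R_\eps.
\]
\end{lemma}

\begin{proof}
We have $V_\pm^m=\rho^{-km}h(\ell)$ with $h:=H_\pm^m\ell^{pm}$. Here $h\in\calH_\Lambda$ for some $\Lambda$ independent of $b$ and $K$, and
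\begin{equation}\label{4.2}
\ell h'(\ell)/h(\ell)\in[m(p-b),\,m(p+b)].
\end{equation}
If $m\in(m_c,m_1)$, then $km+2s=k$ and $\mu(km)=-\kappa$. If $m=m_c$, then $\mu(km)=0$, $pm-1=p$, and $\mu'(km)pm=\kappa$. In both cases Lemma \ref{L.2.1}(ii) and \eqref{4.2} give
\begin{equation}\label{4.3}
LV_\pm^m=\big(-\kappa+O(b)+O(\ell^{-1})\big)H_\pm^m\Theta(\rho)
\end{equation}
uniformly in $K$. If $m=m_1$, then $km=d$ and $pm+1=p=\frac1{1-m}>1$. So $h$ is increasing, and $(\ell h)'=(p+O(b))h$ by \eqref{4.2}. For small $b$ this gives $\int_1^\ell h=(1-m+O(b))(\ell h(\ell)-h(1))$, and \eqref{4.3} follows from Lemma \ref{L.2.1}(iii). It remains to take $b$ small and then $R_\eps$ large.
\end{proof}

\begin{theorem}\label{T.4.2}
Let $m\in[m_c,m_1]$. Then \eqref{3.1} holds, and
\begin{equation}\label{4.4}
\limsup_{|x|\to\infty}\,\sup_{t\ge0}\frac{u(t,x)}{e^t\Theta(|x|)}\le A.
\end{equation}
Moreover, for each $T>0$ we have
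\begin{equation}\label{4.5}
\liminf_{|x|\to\infty}\frac{u(T,x)}{e^T\Theta(|x|)}\ge A\big(1-e^{-(1-m)T}\big)^{\frac1{1-m}}.
\end{equation}
\end{theorem}

\begin{proof}
Fix a small $\eps>0$. Let $\Psi:=B(t)V_+$, where
\[
B(t)^{1-m}:=(\kappa+2\eps)e^{(1-m)t}-(\kappa+\eps),
\]
so that $B'=B+(\kappa+\eps)B^m$. Since $H_+^m\le H_+$ and $f(\Psi)\le\Psi$, Lemma \ref{L.4.1} gives $E[\Psi]\ge0$ for $|x|\ge R_\eps$. If $K$ is large, then $\Psi>1$ on $[0,\infty)\times B_{R_\eps}$. So $u\le\Psi$ by Theorem \ref{T.2.4}. This proves \eqref{3.1}, and also \eqref{4.4} because $H_+\to1$ as $|x|\to\infty$ and $\eps$ is arbitrary.

Next take $t_0\in(0,T)$ and $\Psi:=B(t)V_-$ on $[t_0,T]$, where now
\[
B(t)^{1-m}:=\frac{\kappa-\eps}{1-\eps}\left(e^{(1-m)(1-\eps)(t-t_0)}-1\right).
\]
Then $B(t_0)=0$ and $B'=(1-\eps)B+(\kappa-\eps)B^m$. We have $\|V_-\|_\infty\to0$ as $K\to\infty$. So if $K$ is large, then $f(\Psi)\ge(1-\eps)\Psi$, and $\Psi<u$ on $[t_0,T]\times B_{R_\eps}$ by \eqref{2.5}. Since $H_-^m\ge H_-$, Lemma \ref{L.4.1} gives $E[\Psi]\le0$ for $|x|\ge R_\eps$. Hence $u\ge\Psi$, and \eqref{4.5} follows when we let $|x|\to\infty$ and then $\eps,t_0\to0$.
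\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.2}(ii,iii)]
Here $t_{R,\vartheta}$ does not depend on $R$, and it tends to $\infty$ as $\vartheta\to0$. So \eqref{4.4} and \eqref{4.5} imply \eqref{3.5}, and Lemma \ref{L.3.2} applies.
\end{proof}

\section{Subsolutions for Very Fast Diffusion}\label{S5}

In this section and the next we assume that $d>2s$ and $m\le m_c$, and we let $\gamma:=d-2s=km$. Now $t_{R,\vartheta}\to\infty$ as $R\to\infty$, so we need subsolutions that exist for all large times. These must saturate, which reduces the mass that reaches their tails.

Fix $\eta\in(0,1)$ with $2C_f\eta^\delta\le1$, and let
\[
S_0(y):=y\big(1+(y/\eta)^\delta\big)^{-1/\delta}\qquad\text{and}\qquad S(y):=S_0\big(\tfrac13\psi(3y)\big).
\]
Then $S(y)\le y$, $S<\eta$, $S(y)=y+O(y^{1+\delta})$, and $S$ is constant on $[1,\infty)$. Concavity of $\psi$ gives $0\le yS'\le S\,(1-(S/\eta)^\delta)$, and therefore $f(S)\ge\frac12(S+yS')$. Since also $yS'\le S$, it follows that $\beta yS'-f(S)\le(\beta-1)S$ for all $\beta\ge\frac12$. Hence $\Psi:=S(B(t)V(x))$ satisfies
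\begin{equation}\label{5.1}
E[\Psi]\le\left(\frac{B'}B-1\right)\Psi+L\Psi^m\qquad\text{whenever }\frac{B'}B\ge\frac12.
\end{equation}
The following lemma estimates the last term in the different layers of $\Psi$.

\begin{lemma}\label{L.5.1}
Let $a:=\frac s{2k}$ and $y:=(\rho^{-\gamma}h(\ell))^{1/m}$, with a non-increasing $h\in\calH_\Lambda$. Let $Y$ be the value of $\rho$ at which $y=1$, and let $Y:=e$ if $y<1$ on $\R^d$. There are $a',C_1>0$, depending only on $d,s,m,\delta,\eta,\Lambda$, such that
\begin{itemize}
\item[(i)] $|L(S(y)^m)-L(y^m)|\le C_1\rho^{-2s-a'}y^m$ where $\rho\ge Y^{1+a}$;
\item[(ii)] if $Y>e$, then $L(S(y)^m)\le C_1Y^{-s}S(y)$ where $\rho\le Y^{1+a}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\rho|\nabla y|+\rho^2|D^2y|\le Cy$, as well as $y\le(Y/\rho)^k$ for $\rho\ge Y$.

(i) With $\nu:=\min\{s,k\delta\}$, the function $F:=y^m-S(y)^m$ satisfies
\[
|F|+\rho^2|D^2F|\le Cy^m\min\{1,y^\delta\}\le Cy^m(Y/\rho)^\nu
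\]
on $\R^d$. Since $\gamma+\nu<d$, Lemma \ref{L.2.1}(i) gives $|LF|\le C\rho^{-2s}y^m(Y/\rho)^\nu$. The claim follows with $a':=\frac{a\nu}{1+a}$.

(ii) Now let $F:=S(y)^m$ and $r:=\frac12\max\{\rho(x),Y\}$. Since $F$ is constant for $\rho\le Y$, we have $r^2|D^2F|\le CF(x)$ on $B_r(x)$. So \eqref{2.1} and $F\ge0$ give $LF\le CY^{-2s}S(y)^m$. By \eqref{A.1} below, $y\ge c(Y/\rho)^{2k}$ for $\rho\ge Y$. Hence $S(y)\ge cY^{-s}$ for $\rho\le Y^{1+a}$, and then $S(y)^{m-1}\le CY^s$.
\end{proof}

\begin{theorem}\label{T.5.2}
Let $m<m_c$. For each $\theta\in(0,1)$ there is $R_\theta$ such that if $u(t_0,\cdot)\ge\theta\chi_{B_{R_\theta}}$ for some $t_0\ge0$, then
\[
\liminf_{t\to\infty}\,\liminf_{|x|\to\infty}e^{-t}|x|^ku(t,x)>0.
\]
\end{theorem}

\begin{proof}
Take $\eta\le\theta$ above, and let $V^m:=\rho^{-\gamma}(1+\ell^{-1/2})$. Since $\mu'(\gamma)<0=\mu(\gamma)$, Lemma \ref{L.2.1}(ii) gives $LV^m\le-c\rho^{-d}\ell^{-3/2}$ for large $\rho$. We apply Lemma \ref{L.5.1} to $y:=BV$, for which $\Lambda$ does not depend on $B$, and $Y$ is comparable to $B^{1/k}$ when $B$ is large. This yields $B_0$ with $B_0^{-a}\le\frac12$ such that for all $B\ge B_0$,
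\begin{equation}\label{5.2}
L(S(BV)^m)\le\begin{cases}B^{-a}S(BV)&\text{where }\rho\le Y^{1+a},\\ -c'B^m\rho^{-d}\ell^{-3/2}&\text{where }\rho\ge Y^{1+a}.\end{cases}
\end{equation}

Let $\Psi_0:=S(B_0V)$. Since $k>d$, there is $R'$ such that $L\Psi_0^m\le-\Psi_0$ for $|x|\ge R'$. Put $R_\theta:=\max\{2R',r_\theta\}$, so that $u>\Psi_0$ on $[t_0,\infty)\times B_{R'}$ by Lemma \ref{L.2.5}. Let $t_1:=t_0+\frac1{1-m}$. The function $((1-m)(t-t_0))^{1/(1-m)}\Psi_0$ satisfies the hypotheses of Theorem \ref{T.2.4}(ii) on $[t_0,t_1]$, so $u(t_1,\cdot)\ge\Psi_0$.

Now let $B'=B(1-B^{-a})$ with $B(t_1)=B_0$. By \eqref{5.1} and \eqref{5.2} we have $E[S(BV)]\le0$ everywhere, so $u\ge S(BV)$ for $t\ge t_1$. Since $B(t)\ge B_0e^{(t-t_1)/2}$, the function $(\log B-t)'=-B^{-a}$ is integrable. Hence $B(t)\ge ce^t$, and the claim follows.
\end{proof}

{\it Remark.} For $m<m_c$, let $V^m:=|\cdot|^{-\gamma}*\rho^{-k}$. Then $V$ is comparable to $\rho^{-k}$ because $k>d$, and $LV^m\ge cV$. So $B(t)V$ is a supersolution when $B'=B-cB^m$. It vanishes in finite time if $B(0)$ is small, and then so does each solution that starts below it.
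\smallskip

When $m=m_c$, no largeness hypothesis is needed.

\begin{lemma}\label{L.5.3}
If $m=m_c$, then for each $R'>0$ there is $T$ such that $u\ge\eta$ on $[T,\infty)\times B_{R'}$.
\end{lemma}

\begin{proof}
If not, then Lemma \ref{L.2.5} and \eqref{2.6} provide a ball $\Omega$ such that $u\le\eta$ outside $\Omega$ at all times. So $f(u)\ge\frac u2$ there. We have $L\zeta\le C\zeta^m$ by \eqref{2.2}, and $d(1-m)=2s$. Hence H\"older's inequality shows that $J(t):=\int u\zeta_R\,dx$ satisfies
\[
J'\ge\tfrac12J-|\Omega|-CR^{-2s}\int(u\zeta_R)^m\,dx\ge\tfrac12J-|\Omega|-CJ^m,
\]
with $C$ independent of $R$. Since $J$ is bounded in time, it never exceeds the largest zero of the right-hand side. Letting $R\to\infty$, we find that $\sup_{t\ge0}\int u\,dx<\infty$.

We now test \eqref{1.1} with $(2-\Xi)\zeta_R$ and let $R\to\infty$. Here $u^m\in L^{1/m}$, and $L\zeta_R\to0$ weakly in the dual space $L^{d/2s}$. Together with \eqref{2.3}, this gives
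\[
\frac d{dt}\int u\,(2-\Xi)\,dx=\int u^mL\Xi\,dx+\int f(u)(2-\Xi)\,dx\ge c\int_\Omega u\,dx+\frac12\int_{\R^d\setminus\Omega}u\,dx.
\]
Since $1\le2-\Xi\le2$, it follows that $\int u\,dx$ grows exponentially, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.3}(i)]
Fix small $\eps,t_0>0$, and let $\Psi:=S(B(t)V_-)$ with $V_-$ from Lemma \ref{L.4.1}. Since $p<-1$, \eqref{4.2} shows that Lemma \ref{L.5.1} applies to $y:=BV_-$, with constants independent of $B$ and $K$. Let $Y(t)$ be the corresponding radius. We have $\rho^{-2s}y^m=\ell B^mH_-^m\Theta(\rho)$. So Lemmas \ref{L.4.1} and \ref{L.5.1}(i) provide $R_1>e^{1+a}$, independent of $B$ and $K$, such that
\begin{equation}\label{5.3}
L\Psi^m\le-(\kappa-2\eps)B^mH_-^m\Theta(\rho)\le-(\kappa-2\eps)B^{m-1}\Psi
\end{equation}
where $\rho\ge\max\{R_1,Y^{1+a}\}$. We may increase $R_1$ below, independently of $K$.

We define $B$ in two stages. First let
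\[
B(t)^{1-m}:=(\kappa-2\eps)\big(e^{(1-m)(t-t_0)}-1\big),
\]
from $t_0$ until the time $t_1$ when $Y^{1+a}=R_1$. Then $B'/B=1+(\kappa-2\eps)B^{m-1}$, so \eqref{5.1} and \eqref{5.3} give $E[\Psi]\le0$ for $t\in[t_0,t_1]$ and $\rho\ge R_1$.

For $t\ge t_1$ let $B'/B=1-C_1Y^{-s}$, which is at least $\frac12$ if $R_1$ is large. Then \eqref{5.1}, \eqref{5.3}, and Lemma \ref{L.5.1}(ii) give $E[\Psi]\le0$ on $[t_1,\infty)\times\R^d$. The definition of $\calH_\Lambda$ shows that $(\log Y)'\ge\frac m{2(\gamma+\Lambda)}$ for these times. So if $R_1$ is large, then
\[
\int_{t_1}^\infty C_1Y^{-s}\,dt\le CR_1^{-s/(1+a)}\le\eps,
\]
and therefore $e^{-t}B(t)\ge e^{-\eps}e^{-t_1}B(t_1)$ for all $t\ge t_1$.

With $R_1$ now fixed, let $K\to\infty$. Then $\|V_-\|_\infty\to0$, so $t_1\to\infty$ and
\[
e^{-t_1}B(t_1)\to(\kappa-2\eps)^{\frac1{1-m}}e^{-t_0}.
\]
Let $T$ be from Lemma \ref{L.5.3} for $R'=R_1$. Where $\rho\le R_1$, we have $\Psi<\eta\le u$ for $t\ge T$. If $K$ is large, then \eqref{2.5} gives $\Psi<u$ there also for $t\in[t_0,T]$. So Theorem \ref{T.2.4} shows for large $K$ that
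\[
u(t,\cdot)\ge S\Big((\kappa-2\eps)^{\frac1{1-m}}e^{-t_0-2\eps}\,e^tV_-\Big)\qquad\text{for all }t\ge t_1.
\]
As $R\to\infty$, we have $t_{R,\vartheta}\to\infty$ and $e^{t_{R,\vartheta}}\Theta(R)\to0$. Since $\eps$ and $t_0$ were arbitrary, we obtain $\liminf_{R\to\infty}I(t_{R,\vartheta},R)\ge I_*$ for each $\vartheta>0$. This and \eqref{4.4} give \eqref{3.5}, so Lemma \ref{L.3.2} applies.
\end{proof}

\section{Supersolutions for Very Fast Diffusion}\label{S6}

It remains to prove Theorem \ref{T.1.3}(ii), so let $m<m_c$ and assume the hypothesis of Theorem \ref{T.5.2}. For each $Q>0$, the function $e^t(Q\,\Xi)^{1/m}$ is a supersolution because $L\Xi\ge0$. Hence \eqref{3.1} holds, and
\[
Q(t):=\sup_{x\in\R^d}\frac{u(t,x)^m}{e^{mt}\,\Xi(x)}
\]
is finite and non-increasing. We define
\begin{equation}\label{6.1}
A:=Q_*^{1/m},\qquad\text{where}\quad Q_*:=\lim_{t\to\infty}Q(t).
\end{equation}
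Theorem \ref{T.5.2} shows that $A>0$. We will prove that a deficit with respect to this upper bound at a point where $D(t,|x|)=\vartheta$ eventually lowers $Q$ by a definite amount. The deficit is carried to infinity by the following function.

\begin{lemma}\label{L.6.1}
Let $\beta\in(0,1)$, $\sigma_1>0$, and $M\ge1$. There are $c_1>0$, $Z\ge2$, and a function $\omega(\sigma,z)$ on $[0,4\sigma_1]\times\R^d$ with the following properties. It is $C^2$ with bounded derivatives on each side of $\sigma=\sigma_1$, its jump at $\sigma_1$ is non-positive, and
\begin{itemize}
\item[(a)] $\omega=0$ for $|z|\le1+\beta$, $\omega(0,z)=0$ for $|z|\ge1+2\beta$, and $|z|^\gamma(|\omega|+|\omega_\sigma|)$ is bounded;
\item[(b)] $\omega\ge c_1|z|^{-\gamma}$ for $\sigma\ge3\sigma_1$ and $|z|\ge2Z$;
\item[(c)] $\alpha\omega_\sigma+L\omega\le0$ for any function $\alpha(\sigma,z)$ with $M^{-1}\le|z|^{k-\gamma}\alpha\le M$ for $|z|\ge1$.
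\end{itemize}
\end{lemma}

\begin{proof}
We start with the outer layer. Let $\nu:=\min\{s,k-d\}>0$, so that $\mu(\gamma+\nu)<0$. Let $C_2:=M|\mu(\gamma+\nu)|^{-1}$, and pick $Z\ge2$ with $C_2Z^{-\nu}\le\sigma_1$. Put
\[
\omega_1(\sigma,z):=(1-\zeta_{2Z}(z))\,|z|^{-\gamma}\big(\sigma-2\sigma_1+C_2|z|^{-\nu}\big).
\]
Then $\omega_1=0$ for $|z|\le Z$, $\omega_1(\sigma_1,\cdot)\le0$, and $\omega_1\ge\sigma_1|z|^{-\gamma}$ in the region from (b). Without the cutoff factor we would have, for $|z|\ge1$,
\[
\alpha\,\partial_\sigma\omega_1+L\omega_1\le M|z|^{-k}-M|z|^{-d-\nu}\le0.
\]
The part removed by the cutoff is integrable and supported in $\overline{B_{2Z}}$, and $\omega_1$ is smooth. Therefore
\begin{equation}\label{6.2}
\alpha\,\partial_\sigma\omega_1+L\omega_1\le CG,\qquad\text{where}\quad G(z):=\chi_{\{Z\le|z|\le3Z\}}+c_{s,d}(1+|z|)^{-n}.
\end{equation}

This error will be absorbed by a stretching annular bump. Let $g(r):=(r(1-r))_+^3$ and
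\[
\xi(\sigma,z):=g\left(\frac{|z|-1-\beta}{\beta+3Z\sigma/\sigma_1}\right).
\]
Then $\xi$ is $C^2$ with compact support, and $\xi>0$ when $\sigma\ge\sigma_1$ and $Z\le|z|\le3Z$. We claim that there is $c_0>0$ such that
\[
\alpha\xi_\sigma+L\xi\le-c_0c_{s,d}(1+|z|)^{-n}\qquad\text{wherever }\xi\le c_0.
\]
If $s<1$, then $\xi_\sigma=0$ and $L\xi\le-c(1+|z|)^{-n}$ on $\{\xi=0\}$, so the claim follows from continuity of $\xi_\sigma$ and $L\xi$. If $s=1$, it holds because $g''>0$ and $|g'|/g''\to0$ as we approach either endpoint of $(0,1)$.

On the support of $\xi$, the function $\alpha$ is bounded above and below by positive constants. So for large $K$, the function $\omega_0:=e^{-K\sigma}\xi$ satisfies
\[
\alpha\,\partial_\sigma\omega_0+L\omega_0\le-e^{-K\sigma}\big(\xi+c_0c_{s,d}(1+|z|)^{-n}\big).
\]
The right-hand side is non-positive, and it is at most $-cG$ for $\sigma\in[\sigma_1,4\sigma_1]$. In view of \eqref{6.2}, we can take $\omega:=\omega_0$ for $\sigma<\sigma_1$ and $\omega:=\omega_0+c'\omega_1$ for $\sigma\ge\sigma_1$, with $c'>0$ small.
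\end{proof}

\begin{theorem}\label{T.6.2}
For each $\vartheta>0$ we have
\[
\liminf_{R\to\infty}\,e^{-t_{R,\vartheta}}R^k\inf_{|x|\le R}u(t_{R,\vartheta},x)\ge A.
\]
\end{theorem}

\begin{proof}
Write $t_R:=t_{R,\vartheta}$, and suppose that the expression in question is at most some $A'<A$ along a sequence $R\to\infty$. Pick $\beta\in(0,1)$ with $(A')^m+\beta<Q_*(1+2\beta)^{-\gamma}$. By \eqref{2.6}, for all large $R$ in the sequence,
\begin{equation}\label{6.3}
u(t_R,x)^m\le e^{mt_R}\big(Q_*\Xi(x)-\beta R^{-\gamma}\big)\qquad\text{when }1+\beta\le\frac{|x|}R\le1+2\beta.
\end{equation}

Let $\sigma(t):=\int_{t_R}^tD(t',R)\,dt'$, which increases to $\frac\vartheta{1-m}=:4\sigma_1$ as $t\to\infty$. Let $M\ge1$ be such that $\frac1mq^{1/m-1}\in[M^{-1},M]$ for all $q\in[\frac12Q_*,2Q_*]$, and take $\omega$ from Lemma \ref{L.6.1}. Fix $\eps>0$ with $\eps|\omega|\le\frac14Q_*|z|^{-\gamma}$ and $\eps\omega(0,\cdot)\le\beta$. None of $\sigma_1,M,\omega,\eps$ depends on $R$. For $t\ge t_R$ put
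\[
W(t,x):=Q(t_R)\,\Xi(x)-\eps R^{-\gamma}\omega\big(\sigma(t),R^{-1}x\big)\qquad\text{and}\qquad\Psi:=e^tW^{1/m}.
\]
If $R$ is large, then $|x|^\gamma W\in[\frac12Q_*,2Q_*]$ for $|x|\ge R$. So $\alpha:=\frac1m(R^\gamma W)^{1/m-1}$ satisfies the hypothesis of Lemma \ref{L.6.1}(c) in the variable $z=R^{-1}x$. From $f(\Psi)\le\Psi$, $L\Xi\ge0$, and $\sigma'=e^{-(1-m)t}R^{k-d}$ we obtain
\[
E[\Psi]\ge-\eps e^tR^{-k}\sigma'\alpha\,\omega_\sigma-\eps e^{mt}R^{-d}L\omega=-\eps e^{mt}R^{-d}(\alpha\omega_\sigma+L\omega)\ge0.
\]
We have $u(t_R,\cdot)\le\Psi(t_R,\cdot)$ by \eqref{6.3}, Lemma \ref{L.6.1}(a), and the definition of $Q$. The jump of $\Psi$ at the time when $\sigma=\sigma_1$ is non-negative. So Theorem \ref{T.2.4}, applied before and after this time, gives $u\le\Psi$ for all $t\ge t_R$.

Lemma \ref{L.6.1}(b) and $\Xi(x)\le|x|^{-\gamma}$ now show that for all large $t$,
\[
\frac{u(t,x)^m}{e^{mt}\,\Xi(x)}\le Q(t_R)-\eps c_1\qquad\text{when }|x|\ge2ZR.
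\]
On $B_{2ZR}$ the left-hand side converges to $0$ uniformly as $t\to\infty$, because $u\le1$. Since $Q_*>0$, it follows that $Q_*\le Q(t_R)-\eps c_1$. This is impossible for large $R$, because $t_R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.3}(ii)]
Take $R_\theta$ from Theorem \ref{T.5.2} and $A$ from \eqref{6.1}, and fix $\vartheta>0$. The definition of $A$ gives $\limsup_{R\to\infty}I(t_{R,\vartheta},R)\le I_*$. For $z\ne0$ we have $t_{R,\vartheta}=t_{R|z|,\,\vartheta|z|^{k-d}}$, so Theorem \ref{T.6.2} yields
\[
\liminf_{R\to\infty}\,e^{-t_{R,\vartheta}}R^k\inf_{|x|\le R|z|}u(t_{R,\vartheta},x)\ge A|z|^{-k}.
\]
Fatou's lemma now gives $\liminf_{R\to\infty}I(t_{R,\vartheta},R)\ge I_*$. Hence \eqref{3.5} holds, and Lemma \ref{L.3.2} finishes the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{L.2.1}}

For $\ell,\ell'\ge1$ we have $\max\{\frac\ell{\ell'},\frac{\ell'}\ell\}\le1+|\ell'-\ell|$. So each $h\in\calH_\Lambda$ satisfies
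\begin{equation}\label{A.1}
h(\ell')\le(1+|\ell'-\ell|)^\Lambda h(\ell)\qquad\text{and}\qquad|h''(\ell')|\le\Lambda(1+|\ell'-\ell|)^{\Lambda+2}\ell^{-2}h(\ell).
\end{equation}
Below, $\rho$ and $\ell$ without an argument are evaluated at $x$.

(i) We use \eqref{2.1} with $r=\frac\rho2$. Its right-hand side is at most $C\rho^{-2s}W(x)$ by \eqref{A.1}. If $|y-x|>r$, then $|y-x|\ge c(\rho+\rho(y))$. So the integral in \eqref{2.1} is bounded by
\[
Ch(\ell)\int_{\R^d}\frac{\big(1+|\log(\rho(y)/\rho)|\big)^\Lambda}{\rho(y)^\gamma\,(\rho+\rho(y))^n}\,dy\le C\rho^{-\gamma-2s}h(\ell),
\]
where we used $0<\gamma<d$.

In (ii) and (iii) we can assume that $|x|\ge10$, because otherwise \eqref{2.1} and \eqref{A.1} show that all the terms are $O(h(\ell))$.

(ii) Let
\[
W_0(y):=|y|^{-\gamma}\left(h(\ell)+h'(\ell)\log\frac{|y|}{|x|}\right)\qquad\text{and}\qquad F:=W-W_0.
\]
The identity $L|y|^{-\gamma}=\mu(\gamma)|y|^{-\gamma-2s}$ and its derivative in $\gamma$ give
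\[
LW_0(x)=|x|^{-\gamma-2s}\big(\mu(\gamma)h(\ell)-\mu'(\gamma)h'(\ell)\big).
\]
We claim that for all $y\ne0$,
\begin{equation}\label{A.2}
|F(y)|\le C\ell^{-2}h(\ell)\,|y|^{-\gamma}\left(1+\left|\log\frac{|y|}{|x|}\right|\right)^{\Lambda+4}.
\end{equation}
If $|y|\ge|x|^{1/2}$, then $\rho(y)=|y|(1+O(|x|^{-1}))$, so this follows from Taylor's formula for $h$ and \eqref{A.1}. If $|y|<|x|^{1/2}$, then $\ell\le C|\log(|y|/|x|)|$, and $W$ and $W_0$ satisfy the bound separately. Taylor's formula for $h$ and $h'$ also gives $|D^2F|\le C\ell^{-2}h(\ell)|x|^{-\gamma-2}$ on $B_{|x|/2}(x)$, which is all that is needed when $s=1$. For $s<1$ we combine it with \eqref{A.2} in \eqref{2.1}, with $r=\frac{|x|}2$. In both cases $|LF(x)|\le C\ell^{-2}h(\ell)|x|^{-\gamma-2s}$. Since $|x|=\rho(1+O(\rho^{-2}))$, the claim follows.

(iii) We again use \eqref{2.1} with $r=\frac{|x|}2$. By \eqref{A.1}, its right-hand side and the contribution of $|y|\ge\frac{|x|}2$ to the integral are $O(\rho^{-n}h(\ell))$. For $|y|<\frac{|x|}2$ we have $|x-y|^{-n}=\rho^{-n}(1+O(\rho(y)/\rho))$. Since $h$ is non-decreasing,
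\[
\int_{|y|<|x|/2}W(y)\,dy=|\mathbb S^{d-1}|\int_1^\ell h(\ell')\,d\ell'+O(h(\ell))
\]
and
\[
\int_{|y|<|x|/2}W(y)\frac{\rho(y)}\rho\,dy=O(h(\ell)).
\]
These estimates together prove (iii).

\end{document}
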